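\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm d}
\newcommand{\head}[1]{\vspace{1ex}\noindent{\bf #1}}
\newcommand{\pf}{\vspace{1ex}\noindent{\it Proof.} }
\newcommand{\fin}{{\hfill\(\Box\)}\vspace{1ex}}
\begin{document}

\title[Finsler metrics and projective structures]{Finsler metrics compatible with non-metrizable projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Szab\'o, a symmetric connection that preserves a Finsler metric also preserves a Riemannian one. The article shows that the corresponding statement about unparameterised geodesics is false in every dimension \(n\geqslant3\). There is a real-analytic projective structure whose geodesics are those of a strongly convex Finsler metric of class \(C^2\), but which contains no Levi-Civita or Weyl connection, of any signature, on any open set. The same structure admits analytic, strongly convex light cones. A second example, on the torus, has an analytic and strictly convex length function. For \(n\geqslant4\), under a generic condition on the projective structure, every smooth and strongly convex Finsler metric with the given geodesics is the sum of a Riemannian length and a closed 1-form.
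\end{abstract}

\maketitle

\section{Introduction and remarks on earlier work}

Since Hermann Weyl \cite{Weyl21}, free fall has been described by a projective structure \(\Ps\), the family of unparameterised geodesics of a symmetric connection. Ehlers, Pirani and Schild \cite{EPS} set out to recover the metric of space-time from \(\Ps\) and the light cones. When the cones are quadratic, the outcome is known. Vladimir Matveev and Erhard Scholz \cite{MS} proved that, in dimension \(n\geqslant3\), if the null geodesics of an indefinite conformal structure are geodesics of \(\Ps\), then \(\Ps\) contains a Weyl connection of that structure. Matveev and Andrzej Trautman \cite{MT} had earlier found the criterion for the two structures to come from one metric. The older question of Roger Liouville, whether \(\Ps\) comes from any metric at all, is treated in \cite{BDE,EM}.

In the chronometry of J.~L.~Synge \cite{Synge} one begins instead with clocks, and free fall makes proper time stationary. Neither approach explains why the line element should be the square root of a quadratic form. One may hope that the two together do. If the extremals of a length \(\int F(x,\dot x)\,\rd t\) are the geodesics of a connection, must they be the geodesics of a metric tensor?

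For parameterised geodesics and positive definite \(F\) the answer is affirmative. This is the theorem of Zolt\'an Szab\'o on Berwald spaces \cite{Szabo}; it requires neither smoothness nor strong convexity of the norms \cite{Matveev,MTr}. For unparameterised geodesics the question concerns the \emph{Douglas metrics} of B\'acs\'o and Matsumoto \cite{BM}; see also \cite{Shen}. In two dimensions the answer is negative, because there every projective structure is locally Finslerian \cite{AB}. For \(n\geqslant3\) the equations for \(F\) are overdetermined. The non-metrizable examples known to me in these dimensions \cite{FHPV,KM,VE} have Lagrangians that are indefinite, or are not defined and positive in all directions.

This paper gives two counterexamples, for every \(n\geqslant3\), in which \(F\) is a norm on each tangent space. In the first (Theorem~1), \(F\) is strongly convex and of class \(C^2\), and \(\Ps\) does not even contain a Weyl connection. In the second (Theorem~2), \(F\) is analytic and strictly convex, but its Hessian degenerates along one line. Theorem~3 gives an affirmative answer for smooth, strongly convex metrics when \(n\geqslant4\) and \(\Ps\) satisfies a generic condition. The case of smooth, strongly convex metrics without that condition is not settled here.

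\section{Definitions and three lemmas}

Manifolds and connections are of class \(C^\infty\), and \(n=\dim M\geqslant3\). Local coordinates \((x^i)\) give components \(v^i\) of vectors and \(p_i\) of covectors; we put \(pv=p_iv^i\). A \emph{projective structure} \(\Ps=[\varGamma]\) is a class of symmetric connections modulo the changes
\begin{equation}\label{e:proj}
\varGamma^i_{jk}\mapsto\varGamma^i_{jk}+\delta^i_j\psi_k+\delta^i_k\psi_j .
\end{equation}
A \emph{Weyl connection} is a symmetric connection that preserves a conformal structure, of any signature. The Levi-Civita connection of \(g\) is denoted by \(\digamma(g)\).

A \emph{length function} is a function \(F(x,v)\), positively homogeneous of degree one in \(v\), which is positive and of class \(C^2\) for \(v\neq0\). It is \emph{reversible} if it is even in \(v\). It is a \emph{Finsler metric} if it is strongly convex, that is, if \(F_{ij}=\partial^2F/\partial v^i\partial v^j\) is positive semidefinite of rank \(n-1\) for every \(v\neq0\). Smoothness and analyticity of \(F\) always refer to \(v\ne0\).

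\head{Definition.} {\em A length function \(F\) is \emph{compatible} with \(\Ps\) if every geodesic of \(\Ps\) is an extremal of \(\int F(x,\dot x)\,\rd t\).}

\vspace{1ex}

A Finsler metric has exactly one extremal in each direction, so that in this case the two families of curves coincide.

Parallel transport of vectors and covectors is generated by the fields
\[
\nabla_k=\partial_k-\varGamma^i_{kj}v^j\frac{\partial}{\partial v^i},\qquad
D_k=\partial_k+\varGamma^i_{kj}p_i\frac{\partial}{\partial p_j}.
\]
Along an affinely parameterised geodesic one has
\[
\frac{\rd}{\rd t}\frac{\partial F}{\partial v^k}-\partial_kF
=\frac{\partial}{\partial v^k}(v^j\nabla_jF)-2\nabla_kF .
\]
Compatibility is therefore equivalent to the equation of Rapcs\'ak \cite{Rapcsak},
\begin{equation}\label{e:R}
\nabla_kF=\partial\varPsi/\partial v^k ,
\end{equation}
where \(\varPsi\) is homogeneous of degree two, and hence equal to \(\frac12v^j\nabla_jF\).

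Solutions will be sought in the form used by Busemann and Pogorelov in Hilbert's fourth problem \cite{Pogorelov},
\begin{equation}\label{e:F}
F(x,v)=\int_{\R^n}|pv|\,\rho(x,p)\,\rd^np .
\end{equation}
Here \(\rho\geqslant0\) does not vanish identically on any fibre. We assume that \(\rho\) and all its \(x\)-derivatives are continuous and decrease faster than any power of \(p\), locally uniformly in \(x\). Then \(F\) is a reversible length function, and
\begin{equation}\label{e:H}
F_{ij}(x,v)=\frac2{|v|}\int_{pv=0}p_ip_j\,\rho\,\rd S ,
\end{equation}
the norm and the area being Euclidean in the coordinates. In particular, \(F\) is a Finsler metric if \(\rho>0\).

\head{Lemma 1.} {\em Suppose that
\begin{equation}\label{e:rho}
D_k\rho+\varGamma^j_{kj}\rho=p_k\mu ,
\end{equation}
where \(\mu\) and the distributional derivatives \(\partial\rho/\partial p_j\) are functions integrable against every polynomial in \(p\). Then \eqref{e:F} is compatible with \([\varGamma]\).}

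\pf Since \(v^j\,\partial|pv|/\partial v^i=p_i\,\partial|pv|/\partial p_j\), integration by parts gives
\[
\nabla_kF=\int|pv|\,(D_k\rho+\varGamma^j_{kj}\rho)\,\rd^np=\int|pv|\,p_k\mu\,\rd^np .
\]
This is \eqref{e:R} with \(\varPsi=\frac12\int pv\,|pv|\,\mu\,\rd^np\).\fin

Equations of this kind have an integrability condition, expressed by the vector fields
\[
Q_{ijk}=p_i[D_j,D_k]+p_j[D_k,D_i]+p_k[D_i,D_j],
\]
which are tangent to the fibres of \(T^*M\).

\head{Lemma 2.} {\em Let \(f\) and \(\mu\) be smooth on an open subset of \(T^*M\), and let \(\alpha\) be a \(1\)-form on \(M\). If
\begin{equation}\label{e:f}
D_kf=p_k\mu+\alpha_kf,
\end{equation}
then \(Q_{ijk}f=(p\wedge\rd\alpha)_{ijk}\,f\).}

\pf The expression \(D_jp_k=\varGamma^i_{jk}p_i\) is symmetric in \(j\) and \(k\). Hence, with \(\nu_j=D_j\mu-\alpha_j\mu\),
\[
[D_j,D_k]f=p_k\nu_j-p_j\nu_k+(\partial_j\alpha_k-\partial_k\alpha_j)f .
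\]
The terms with \(\nu\) cancel in the cyclic sum.\fin

The change \eqref{e:proj} adds \((\psi_kp_j+p_k\psi_j)\,\partial/\partial p_j\) to \(D_k\). Therefore, if \([\varGamma]\) contains a Weyl connection of the conformal class of \(g\), then \(f=g^{ij}p_ip_j\) satisfies \eqref{e:f} for some \(\mu\) and \(\alpha\). If \([\varGamma]\) contains \(\digamma(g)\), then \(\alpha=2\psi\), and the trace of \eqref{e:proj} gives
\begin{equation}\label{e:alpha}
\rd\alpha=\frac2{n+1}\,\rd(\varGamma^j_{kj}\rd x^k).
\end{equation}

For smooth \(F\) there is a converse of Lemma~1. Let \(\hat F(x,p)\) be the Fourier transform of \(F\) with respect to \(v\). For \(p\neq0\) it is smooth and positively homogeneous of degree \(-n-1\); see \cite[\S7.1]{Hormander}. Its real part is even and its imaginary part is odd. Every projective structure contains a connection that preserves a given positive density \(\omega\,|\rd^nx|\), so that \(\varGamma^j_{kj}=\partial_k\log\omega\).

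\head{Lemma 3.} {\em Let \(\varGamma\) be such a connection, and let \(F\) be a smooth Finsler metric compatible with \([\varGamma]\). Then \(m=\omega\hat F\) satisfies \(D_km=p_k\mu\) for \(p\neq0\), with \(\mu\) smooth. Moreover, \(m\) does not vanish identically on any hyperplane \(pv=0\) of a cotangent space.}

\pf The Fourier transform of \eqref{e:R} is \(D_k\hat F+\varGamma^j_{kj}\hat F=\mathrm ip_k\hat\varPsi\), which gives the first assertion. The transform of \(F_{ij}\) is the locally integrable function \(-p_ip_j\hat F\), of degree \(1-n\). The transform of a continuous even function of this degree, at a unit vector \(v\), is a constant multiple of its integral over the great sphere orthogonal to \(v\); see \cite[Ch.~3]{Koldobsky}. If \(m\) vanished for \(pv=0\), one would thus have \(F_{ij}(v)+F_{ij}(-v)=0\), contrary to strong convexity.\fin

\section{The two counterexamples}

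Let \(M\) be the domain \(0<x<y<2x\) in \(\R^n\), with coordinates \(x\), \(y\) and \(z=(z^1,\dots,z^{n-2})\). Let \(\Ps\) be given by the geodesic equations
\begin{equation}\label{e:geo}
\ddot x=-\frac{x^2+y^2}{x(y^2-x^2)}\,(\dot x^2+|\dot z|^2),\quad
\ddot y=\frac{x^2+y^2}{y(y^2-x^2)}\,(\dot y^2+|\dot z|^2),\quad \ddot z=0 .
\end{equation}
Put
\[
\theta=\log(y/x),\qquad \varphi=-\log(2\sinh\theta),\qquad \chi=\theta-\coth\theta+c ,
\]
where \(c\) is a constant. Then \(\varphi_x=x^{-1}\coth\theta\) and \(\varphi_y=-y^{-1}\coth\theta\), and the non-zero coefficients of the connection \eqref{e:geo} are
\[
\varGamma^x_{xx}=\varGamma^x_{aa}=\varphi_x,\qquad \varGamma^y_{yy}=\varGamma^y_{aa}=\varphi_y ,
\]
with \(a\) referring to any one of the coordinates \(z^a\). In particular, \(\varGamma^j_{kj}=\partial_k\varphi\). Writing \(p=(\xi,\eta,\zeta)\) and \(w=\varphi_x\xi+\varphi_y\eta\), one has
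\[
D_x=\partial_x+\varphi_x\xi\partial_\xi,\qquad D_y=\partial_y+\varphi_y\eta\partial_\eta,\qquad D_a=\partial_a+w\,\partial_{\zeta_a}.
\]

The r\^ole of the contravariant metric is taken by the function
\begin{equation}\label{e:tau}
\tau=\xi^2+\eta^2+|\zeta|^2+e^{-\varphi}\xi\eta\,\bigl(\chi+\log|\xi/\eta|\bigr),
\end{equation}
whose last term is understood to be zero when \(\xi\eta=0\). It is continuous and homogeneous of degree two in \(p\). From \(\rd\chi=\coth^2\theta\,\rd\theta\) and \(\coth\theta\pm1=e^{\pm\theta}/\sinh\theta\) one obtains
\begin{equation}\label{e:sys}
\chi_x+\varphi_x=2e^\varphi\varphi_y,\qquad \chi_y-\varphi_y=2e^\varphi\varphi_x .
\end{equation}
All the fields \(D_k\) annihilate \(e^{-\varphi}\xi\eta\), while \(D_x\log|\xi/\eta|=\varphi_x\) and \(D_y\log|\xi/\eta|=-\varphi_y\). Hence \eqref{e:sys} gives \(D_x\tau=2w\xi\) and \(D_y\tau=2w\eta\). Clearly \(D_a\tau=2w\zeta_a\), so that
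\begin{equation}\label{e:Dtau}
D_k\tau=2wp_k .
\end{equation}

\head{Theorem 1.} {\em For every \(n\geqslant3\), the projective structure \eqref{e:geo} has the following properties.

\noindent{\rm (i)} For \(c=1\), the integral
\[
F(x,v)=e^{-\varphi}\int_{\R^n}|pv|\,e^{-\tau}\,\rd^np
\]
is a reversible Finsler metric of class \(C^2\), compatible with \(\Ps\).

\noindent{\rm (ii)} On no open subset of \(M\) does \(\Ps\) contain a Weyl connection. In particular, it nowhere comes from a metric tensor of any signature.

\noindent{\rm (iii)} On no open subset of \(M\) is \(\Ps\) compatible with a smooth Finsler metric.}

\pf (i) We first check that \(\tau>0\) for \(p\neq0\). This is clear if \(\xi\eta=0\). Otherwise put \(l=\log|\xi/\eta|\). Then
\begin{equation}\label{e:pos}
\tau=|\zeta|^2+2|\xi\eta|\,\Bigl[\cosh l\pm\bigl((l+\theta+c)\sinh\theta-\cosh\theta\bigr)\Bigr],
\end{equation}
the sign being that of \(\xi\eta\). The graph of \(\cosh l\) lies above its tangents at \(l=-\theta\) and \(l=\theta\). The square bracket is therefore at least \(c\sinh\theta\) for the upper sign, and at least \((2\coth\theta-2\theta-c)\sinh\theta\) for the lower one. Both bounds are positive for \(c=1\), because \(0<\theta<\log2\) and \(\coth\theta>5/3\).

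Thus \(\rho=e^{-\varphi-\tau}\) is positive and continuous, and has Gaussian decay together with its derivatives along \(M\). It is absolutely continuous along the coordinate lines in each fibre, and its first \(p\)-derivatives have only logarithmic singularities. By \eqref{e:Dtau} it satisfies \eqref{e:rho} with \(\mu=-2w\rho\). Lemma~1 and formula \eqref{e:H} now give (i).

(ii) Let \(A=\xi\partial_\xi-\eta\partial_\eta\). The commutators are
\[
[D_x,D_y]=-\varphi_{xy}A,\qquad [D_x,D_a]=(D_xw)\,\partial_{\zeta_a},\qquad [D_y,D_a]=(D_yw)\,\partial_{\zeta_a},
\]
so that \(Q_{xya}=(\xi D_yw-\eta D_xw)\,\partial_{\zeta_a}-\varphi_{xy}\zeta_aA\). By Lemma~2 this field annihilates \(\tau\) where \(\xi\eta\neq0\). Hence its first coefficient equals \(\frac12\varphi_{xy}A\tau\), and
\begin{equation}\label{e:Q}
Q_{xya}=\varphi_{xy}\,(b\,\partial_{\zeta_a}-\zeta_aA),\qquad b=\xi^2-\eta^2+e^{-\varphi}\xi\eta .
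\end{equation}
The factor \(\varphi_{xy}=-1/(xy\sinh^2\theta)\) vanishes nowhere.

Suppose that \(\Ps\) contains a Weyl connection near some point. By Lemma~2 and the remark following it, there are, at that point, a non-degenerate quadratic form \(\sigma(p)\) and a linear form \(\ell\) in \(\xi,\eta,\zeta_1\) such that
\[
(b\,\partial_{\zeta_1}-\zeta_1A)\,\sigma=\ell\sigma .
\]
Write \(\sigma=s\zeta_1^2+2\lambda\zeta_1+\sigma_0\) and \(\ell=\ell_0\zeta_1+\ell_1\), where \(s\) and \(\ell_0\) are numbers and the forms \(\lambda,\sigma_0,\ell_1\) do not contain \(\zeta_1\). Comparison of the powers of \(\zeta_1\) gives
\begin{equation}\label{e:four}
\begin{aligned}
0&=\ell_0s, &\qquad -2A\lambda&=2\ell_0\lambda+s\ell_1,\\
2sb-A\sigma_0&=\ell_0\sigma_0+2\ell_1\lambda, & 2b\lambda&=\ell_1\sigma_0 .
\end{aligned}
\end{equation}

If \(s\neq0\), one can take \(s=1\). Then \(\ell_0=0\), \(\ell_1=-2A\lambda\) and
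\[
2b=A(\sigma_0-2\lambda^2).
\]
Every monomial is an eigenvector of \(A\), and \(A(\xi\eta)=0\). The right side therefore has no term in \(\xi\eta\), whereas the left side has one.

If \(s=0\), then \(\lambda\neq0\) by non-degeneracy. Nor does \(\lambda\) divide \(\sigma_0\), since \(\sigma\) would then have rank at most two. The last of the equations \eqref{e:four} shows that \(\ell_1\) and \(\sigma_0\) are non-zero multiples of \(\lambda\) and \(b\), respectively. In particular, \(\lambda\) involves only \(\xi\) and \(\eta\). By the second equation, either \(\lambda\) is a multiple of \(\xi\) and \(\ell_0=-1\), or it is a multiple of \(\eta\) and \(\ell_0=1\). By the third, \(\lambda\) divides \((A+\ell_0)b\). But \((A-1)b\) contains the term \(3\eta^2\), and \((A+1)b\) contains \(3\xi^2\). This contradiction proves (ii).

(iii) Let \(m\) be the function associated by Lemma~3 with a smooth compatible metric. By Lemma~2 and \eqref{e:Q},
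\begin{equation}\label{e:m}
b\,\partial m/\partial\zeta_a=\zeta_aAm\quad\mbox{for every }a .
\end{equation}
Apply \(\partial_\xi\partial_\eta\), which commutes with \(A\), and put \(\xi=\eta=0\). This gives \(\partial m/\partial\zeta_a=0\) there, so that \(m(0,0,\zeta)=0\) by homogeneity. On the hyperplane \(\eta=0\), equation \eqref{e:m} says that \(m\) is invariant under rotations of the \((\xi,\zeta_1)\)-plane. Every orbit of these rotations meets \(\xi=0\). Hence \(m\) vanishes on the hyperplane, contrary to Lemma~3.\fin

The second example belongs to the family \(\digamma^i_{jk}(g)-S^ig_{jk}\), which is used in \cite{MT} to exhibit incompatible conformal and projective structures. On the torus with angular coordinates \((t,y^1,\dots,y^{n-1})\) put
\begin{equation}\label{e:torus}
g=\rd t^2+e^{2f}|\rd y|^2,\qquad f=\sin t\,\sin y^1,\qquad
\varGamma^i_{jk}=\digamma^i_{jk}(g)+\tfrac23f_t\,u^ig_{jk},
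\end{equation}
where \(u=\partial/\partial t\). The length function below differs by a closed 1-form from a `singular square metric'. The Douglas property of such metrics has been studied by Changtao Yu and Hongmei Zhu \cite{YZ}; the point here is the last assertion of the theorem.

\head{Theorem 2.} {\em For every \(n\geqslant3\), the projective structure defined by \eqref{e:torus} is compatible with the analytic length function
\[
F=\sqrt{g(v,v)}+\frac{g(u,v)^2}{\sqrt{g(v,v)}} .
\]
This function is a strictly convex norm on each tangent space, and is strongly convex at every \(v\) not parallel to \(u\). On no open set does the projective structure come from a metric tensor of any signature.}

\pf The Levi-Civita derivative of \(u^i\) is \(f_t(\delta^i_k-u_ku^i)\). For \(\sigma=g^{ij}p_ip_j\) and \(h=p_iu^i\) one finds
\[
D_k\sigma=\tfrac43f_thp_k,\qquad D_kh=f_tp_k-\tfrac13f_tu_kh,\qquad
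\varGamma^j_{kj}=\partial_k\log\sqrt{\det g}+\tfrac23f_tu_k .
\]
Hence \(\rho=h^2e^{-\sigma}/\sqrt{\det g}\) satisfies \eqref{e:rho}. The Gaussian integral \eqref{e:F}, computed in an orthonormal frame adapted to \(v\), is a constant multiple of \(F\). By \eqref{e:H}, the Hessian is semidefinite, and has rank \(n-1\) unless \(v\) is parallel to \(u\). The unit sphere of \(F\) therefore contains no segment.

Suppose that \(\digamma(g')\in[\varGamma]\) on an open set, and let \(\sigma'=g'^{ij}p_ip_j\). By Lemma~2 and \eqref{e:alpha},
\[
Q_{ijk}\sigma=0,\qquad Q_{ijk}\sigma'=(p\wedge\rd\alpha)_{ijk}\,\sigma',\qquad
\rd\alpha=\frac4{3(n+1)}\,\rd f_t\wedge\rd t .
\]
Since \(\sigma\) is definite, each cotangent space has a basis in which both forms are diagonal. At an element \(p\) of this basis, \(\sigma'\neq0\) and the fibre differentials of \(\sigma\) and \(\sigma'\) are proportional. Hence \(p\wedge\rd\alpha=0\). As \(n\geqslant3\), it follows that \(\rd\alpha=0\). But \(\rd f_t\wedge\rd t=\cos t\cos y^1\,\rd y^1\wedge\rd t\) vanishes on no open set.\fin

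\section{The generic case}

Let now \(n\geqslant4\), and let \(\varGamma\in\Ps\) preserve a density. Consider the \(3n\)-dimensional manifold of triples \((x,p,q)\), where \(p\) and \(q\) are independent covectors at \(x\). Parallel transport of the pair along the vectors annihilated by both \(p\) and \(q\) defines on this manifold a distribution \(\Ds\) of rank \(n-2\).

\head{Definition.} {\em The structure \(\Ps\) is \emph{non-degenerate} at \(x\) if, at some triple \((x,p,q)\), the sections of \(\Ds\) and their iterated brackets span a subspace of codimension at most three.}

\vspace{1ex}

Two admissible connections are related by \eqref{e:proj} with \(\psi=\rd f\), and multiplication of \(p\) and \(q\) by \(e^f\) identifies their distributions. The definition thus depends only on \(\Ps\). For a Levi-Civita connection, three is the least possible codimension, since the scalar products of \(p\) and \(q\) are conserved.

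The distribution is spanned by the fields \(p_{[i}q_jD_{k]}\), where \(D_k\) now acts on both covectors. These fields are polynomial in \((p,q)\). Therefore, if the condition holds for one pair at \(x\), it holds for a dense set of pairs, which will be called \emph{good}. It also persists at nearby points and under perturbations of \(\varGamma\) that are small together with finitely many derivatives.

\head{Theorem 3.} {\em Let \(n\geqslant4\).

\noindent{\rm (i)} If \(\Ps\) is non-degenerate on a dense subset of \(M\), then every smooth Finsler metric compatible with \(\Ps\) has the form
\[
F=\sqrt{g(v,v)}+\beta(v),
\]
where \(g\) is positive definite, \(\digamma(g)\in\Ps\) and \(\rd\beta=0\).

\noindent{\rm (ii)} Among the jets of Riemannian metrics of a sufficiently high order at a point, there is an open and dense set for which \([\digamma(g)]\) is non-degenerate.}

\pf (i) Let \(m_0\) be the real or the imaginary part of the function \(m\) of Lemma~3. For constants \((r,s)\neq(0,0)\), the function \(m_0(x,rp+sq)\) is annihilated by \(\Ds\), and hence by all the brackets. At a good pair, their span has a non-zero intersection with the four-dimensional space tangent to the changes of basis in the plane of \(p\) and \(q\). The restriction of \(m_0\) to this plane is therefore invariant under a non-trivial one-parameter subgroup of \(\mathrm{GL}(2,\R)\).

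Suppose that the restriction is not zero. Since it tends to zero at infinity, an open set of points has bounded orbits. The subgroup is then bounded, and so is conjugate to \(\mathrm{SO}(2)\). Thus, on every good plane,
\begin{equation}\label{e:alt}
\mbox{either }\ m_0=0\quad\mbox{or}\quad m_0=\pm\sigma^{-(n+1)/2},
\end{equation}
where \(\sigma\) is a positive quadratic form on that plane.

Fix a non-degenerate point. The imaginary part of \(m\) is odd, so it vanishes by \eqref{e:alt} and density. By Lemma~3 there is \(p_0\) with \(m(p_0)\neq0\). Approximate a basis \((p_0,q)\) of any plane through \(p_0\) by good pairs. The corresponding forms \(\sigma(r,s)\) converge near \((1,0)\), and hence everywhere. The identity \(|m|\,\sigma^{(n+1)/2}=1\) passes to the limit, so that \(m\) has no zeros. The function \(|m|^{-2/(n+1)}\) satisfies the parallelogram law for good pairs, and by continuity for all pairs. It is therefore a positive quadratic form.

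The Fourier transform of \(\sqrt{g(v,v)}\) is, for \(p\ne0\), a non-zero multiple of \((g^{ij}p_ip_j)^{-(n+1)/2}\). Hence \(F\) differs from a multiple of a Euclidean norm by a polynomial, which is linear by homogeneity. The multiple is positive because \(F(v)+F(-v)>0\). By continuity, \(F=\sqrt{g(v,v)}+\beta(v)\) on all of \(M\), and \(g\) and \(\beta\) are smooth. The even and odd parts of \(F\) satisfy \eqref{e:R} separately. For the even part this means that \(\digamma(g)\in\Ps\), and for the odd part that \(\rd\beta=0\).

(ii) Non-degeneracy follows from the non-vanishing of a minor, which is a rational function of a finite jet of \(g\). It is thus enough to give one example. Use coordinates \(x^1,\dots,x^{n-2},y^1,y^2\), put
\[
f_1=x^1x^2,\qquad f_2=f_1^2,\qquad \gamma=x^1\rd x^2,
\]
and consider, near the origin, the metric
\[
g=\bigl(1+2\varepsilon(y^1f_1+y^2f_2)\bigr)|\rd x|^2+|\rd y|^2+2\varepsilon\gamma\,(y^1\rd y^2-y^2\rd y^1).
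\]
With \(\kappa,\lambda=1,2\), introduce coordinates \((x,Y,P,T)\) on the manifold of triples by writing \(y^\kappa=\varepsilon Y^\kappa\) and taking the two covectors in the form
\[
\rd y^\kappa+\varepsilon\,(T^\kappa_\lambda\rd y^\lambda-P^\kappa_a\rd x^a).
\]
All Christoffel symbols are \(O(\varepsilon)\). Up to terms \(O(\varepsilon^2)\), the only non-zero ones with an upper \(y\)-index and a lower \(x\)-index are
\[
\varGamma^{y^\kappa}_{ab}=-\varepsilon f_\kappa\delta_{ab},\qquad \varGamma^{y^2}_{ay^1}=-\varGamma^{y^1}_{ay^2}=\varepsilon\gamma_a .
\]
In the new coordinates \(\Ds\) therefore extends smoothly to \(\varepsilon=0\), where it is given by
\[
\rd P^\kappa_a=f_\kappa\rd x^a,\qquad \rd(P^\kappa_ax^a-Y^\kappa)=\tfrac12f_\kappa\,\rd|x|^2,\qquad \rd T^2_1=\gamma,
\]
together with \(\rd T^1_1=\rd T^2_2=\rd(T^1_2+T^2_1)=0\).

The displayed equations have the form \(\rd w^r=\omega^r\), \(r=1,\dots,2n-1\), where the \(\omega^r\) are polynomial 1-forms in \(x\). The iterated brackets of the lifts of the fields \(\partial/\partial x^a\) are vectors in the \(w\)-directions, whose components are the coefficients of \(\rd\omega^r\) and their partial derivatives. At \(x=0\) they span all these directions unless a non-trivial constant combination of the \(\omega^r\) is closed. The coefficients of
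\[
\gamma,\qquad f_1\rd x^a,\qquad f_1\rd|x|^2,\qquad f_2\rd x^a,\qquad f_2\rd|x|^2
\]
have degrees \(1,\dots,5\), so these five kinds of terms can be considered separately. Now \(\rd\gamma\neq0\), and \(\rd f_\kappa\wedge\rd h\neq0\) when \(h\) is \(|x|^2\) or a non-zero linear function. Hence no such combination is closed. The codimension is three for \(\varepsilon=0\), and so at most three for small \(\varepsilon\neq0\).\fin

\section{An application to light cones}

One of the axioms of \cite{EPS} forces the light cones to be quadratic, and it has been proposed to drop it \cite{BJS,LP}. The structure \eqref{e:geo} shows that free fall then need not be described by any Weyl geometry, even when all the data are analytic.

Consider \eqref{e:tau} in the region \(\xi,\eta>0\), where it is analytic, and restrict it to the section \(\eta=1\). For \(c=0\), formula \eqref{e:pos} shows that \(\tau\) has a non-degenerate minimum, equal to zero, at \(\xi=x/y\), \(\zeta=0\). Over a relatively compact domain of \(M\), take \(c<0\) sufficiently small. Then \(\tau\) has a positive Hessian on a small ball around that point, is negative at its centre, and is positive on its boundary. The equation \(\tau=0\) thus defines an analytic field of cones in \(T^*M\), with closed and strongly convex sections. Their duals are the light cones.

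The light rays are the solutions of
\[
\dot x^i=\tau^i,\qquad \dot p_i=-\partial_i\tau,\qquad \tau=0,
\]
where an upper index denotes a derivative with respect to \(p_i\). By \eqref{e:Dtau}, the Hamiltonian field is \(\tau^kD_k-2wp_k\,\partial/\partial p_k\), and
\[
D_k\tau^i+\varGamma^i_{kj}\tau^j=2w\delta^i_k+2w^ip_k .
\]
It follows that \(\ddot x^i+\varGamma^i_{jk}\dot x^j\dot x^k=4w^i\tau=0\). Every light ray is therefore a geodesic of \(\Ps\), as Ehlers, Pirani and Schild require. Yet, by Theorem~1(ii) and the theorem of \cite{MS} quoted in the Introduction, no field of Lorentzian cones on any open set has this property.

\section{Concluding remarks}

Szab\'o's theorem is proved by averaging, which is insensitive to the regularity of the norm. Theorems~1 and~2 show that no argument of that generality exists for projective structures. An affirmative answer in the remaining case would have to use both strong convexity in every direction and more than two derivatives of \(F\). For \(n\geqslant4\), Theorem~3 confines that case to degenerate structures. Its proof recognises an ellipsoid by the symmetry of its plane sections, an idea familiar from Banach's problem on isometric subspaces. Quadratic vector fields similar to \(Q_{ijk}\) occur in the work of Ivanov, Mamaev and Nordskova on that problem \cite{IMN}.

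The origin of Theorem~1 is a resonance. The field \(A\) annihilates \(\xi\eta\), so the equation \(A\tau=2b\) has no quadratic solution. The logarithm that solves it is mild enough for the integral \eqref{e:F} to have two continuous derivatives. By parts (i) and (iii) of the theorem, the inverse problem of the calculus of variations has no regularity theorem in the class of Finsler metrics: an analytic system of paths can have a solution of class \(C^2\) and no smooth one.

\begin{thebibliography}{99}

\bibitem{AB} J.~C. \'Alvarez Paiva and G.~Berck, \emph{Finsler surfaces with prescribed geodesics}, arXiv:1002.0243.

\bibitem{BM} S.~B\'acs\'o and M.~Matsumoto, \emph{On Finsler spaces of Douglas type. A generalization of the notion of Berwald space}, Publ. Math. Debrecen \textbf{51} (1997), 385--406.

\bibitem{BJS} A.~N. Bernal, M.~A. Javaloyes and M.~S\'anchez, \emph{Foundations of Finsler spacetimes from the observers' viewpoint}, Universe \textbf{6} (2020), 55.

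\bibitem{BDE} R.~Bryant, M.~Dunajski and M.~Eastwood, \emph{Metrisability of two-dimensional projective structures}, J. Differential Geom. \textbf{83} (2009), 465--500.

\bibitem{EM} M.~Eastwood and V.~S. Matveev, \emph{Metric connections in projective differential geometry}, IMA Vol. Math. Appl. \textbf{144}, Springer, 2008; arXiv:0806.3998.

\bibitem{EPS} J.~Ehlers, F.~A.~E. Pirani and A.~Schild, \emph{The geometry of free fall and light propagation} (1972), reprinted in Gen. Relativ. Gravit. \textbf{44} (2012), 1587--1609.

\bibitem{FHPV} A.~Fuster, S.~Heefer, C.~Pfeifer and N.~Voicu, \emph{On the non metrizability of Berwald Finsler spacetimes}, Universe \textbf{6} (2020), 64.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{IMN} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Banach's isometric subspace problem in dimension four}, Invent. Math. \textbf{233} (2023), 1393--1425.

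\bibitem{Koldobsky} A.~Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Amer. Math. Soc., 2005.

\bibitem{KM} B.~Kruglikov and V.~S. Matveev, \emph{Almost every path structure is not variational}, Gen. Relativ. Gravit. \textbf{54} (2022), 121.

\bibitem{LP} C.~L\"ammerzahl and V.~Perlick, \emph{Finsler geometry as a model for relativistic gravity}, Int. J. Geom. Methods Mod. Phys. \textbf{15} (2018), 1850166.

\bibitem{Matveev} V.~S. Matveev, \emph{Riemannian metrics having common geodesics with Berwald metrics}, arXiv:0811.0031.

\bibitem{MS} V.~S. Matveev and E.~Scholz, \emph{Light cone and Weyl compatibility of conformal and projective structures}, Gen. Relativ. Gravit. \textbf{52} (2020), 66; arXiv:2001.01494.

\bibitem{MT} V.~S. Matveev and A.~Trautman, \emph{A criterion for compatibility of conformal and projective structures}, Comm. Math. Phys. \textbf{329} (2014), 821--825; arXiv:1302.2329.

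\bibitem{MTr} V.~S. Matveev and M.~Troyanov, \emph{The Binet--Legendre metric in Finsler geometry}, Geom. Topol. \textbf{16} (2012), 2135--2170.

\bibitem{Pogorelov} A.~V. Pogorelov, \emph{Hilbert's Fourth Problem}, Winston, 1979.

\bibitem{Rapcsak} A.~Rapcs\'ak, \emph{\"Uber die bahntreuen Abbildungen metrischer R\"aume}, Publ. Math. Debrecen \textbf{8} (1961), 285--290.

\bibitem{Shen} Z.~Shen, \emph{Differential Geometry of Spray and Finsler Spaces}, Kluwer, 2001.

\bibitem{Synge} J.~L. Synge, \emph{Relativity: The General Theory}, North-Holland, 1960.

\bibitem{Szabo} Z.~I. Szab\'o, \emph{Positive definite Berwald spaces}, Tensor (N.S.) \textbf{35} (1981), 25--39.

\bibitem{VE} N.~Voicu and S.~G. Elgendi, \emph{Metrizability of SO(3)-invariant connections: Riemann versus Finsler}, arXiv:2404.02980.

\bibitem{Weyl21} H.~Weyl, \emph{Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung}, Nachr. Ges. Wiss. G\"ottingen (1921), 99--112.

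\bibitem{YZ} C.~Yu and H.~Zhu, \emph{On singular square metrics with vanishing Douglas curvature}, arXiv preprint.

\end{thebibliography}

\end{document}
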